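# The supremum of a Gaussian field has a smooth distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azaïs and Wschebor proved that the maximum of a nondegenerate $C^2$ Gaussian field on a compact manifold has a $C^1$ distribution function. We prove that for every centered Gaussian process with metric entropy $\log N(\varepsilon)\le\varepsilon^{-o(1)}$, the distribution function of the supremum is $C^\infty$ away from $0$. This covers every centered Hölder field on any bounded subset of $\mathbb R^d$, with no nondegeneracy assumption. The result is false under any fixed power bound $\log N(\varepsilon)=O(\varepsilon^{-a})$. With polynomial covering numbers and a weak nondegeneracy condition, the supremum has a Schwartz density on the whole line, for any mean that is bounded above.

## 1. Introduction

Let $(X_t)_{t\in T}$ be a separable Gaussian process whose mean is bounded above, and put
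$$M=\sup_{t\in T}X_t,\qquad F(u)=\mathbb P(M\le u).$$
Let $N(\varepsilon)$ be the least number of closed $\varepsilon$-balls covering $T$ in the pseudometric $d_X(s,t)=\operatorname{Var}(X_s-X_t)^{1/2}$. Define the entropy exponent
$$\alpha=\inf\{a>0:\ \log N(\varepsilon)=O(\varepsilon^{-a})\text{ as }\varepsilon\downarrow0\}.$$

### Previous results

*General processes.* Tsirelson [13] proved that, to the right of the left endpoint of its support, $M$ has a density that is continuous except for at most countably many downward jumps. See also Ehrhard [5]. For recent bounds on the size of the density in the degenerate case, see [15].

*One parameter.* On an interval, Azaïs and Wschebor [1] proved that $C^{2k}$ paths and a nondegeneracy condition give $F\in C^k$.

*Several parameters.* On a compact manifold, Azaïs and Wschebor [2, Theorems 3.1 and 4.2] proved that $F\in C^1$ and gave an implicit formula for $F'$. They first treat $C^\infty$ fields with nondegenerate jets, and then $C^2$ fields for which $(X_s,X_t,X'_t)$ is nondegenerate when $s\ne t$. They remark that the method also gives $F''$. The formula was extended to stratified sets in [3], where higher derivatives are mentioned but not pursued.

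*Particular processes.* Malliavin calculus gives smoothness on $(0,\infty)$ for the Brownian sheet [6], for fractional Brownian motion [9], and for certain suprema of the linear stochastic heat equation [4]. Smoothness is also immediate when the constant function $1$ lies in the Cameron–Martin space, because $M$ then has an independent Gaussian summand.

### New results

**Theorem 1.** *Let $X$ be centered. If $\alpha=0$, then $F\in C^\infty(\mathbb R\setminus\{0\})$. More precisely, if $k\ge1$ and*
$$\alpha<\frac1{48(k+2)\log_2(48k+120)},\tag{1}$$
*then $F\in C^k(\mathbb R\setminus\{0\})$, and $|u|^{j+1}|F^{(j)}(u)|$ is bounded for $1\le j\le k$.*

We have $\alpha=0$ whenever $T\subset\mathbb R^d$ is bounded and $d_X(s,t)\le C|s-t|^\theta$ for some $\theta>0$. So for centered fields at nonzero levels, Theorem 1 raises the conclusion of [2] from $C^1$ to $C^\infty$. At the same time it removes the differentiability of the paths, the nondegeneracy, and the manifold structure.

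The theorem applies to $\sup|X_t|$, by doubling the index set. It covers fractional Brownian sheets on arbitrary bounded sets and Brownian bridges indexed by Vapnik–Chervonenkis classes. It also gives smoothness on $(0,\infty)$ for suprema of increments of the linear stochastic heat equation over spatial intervals and general rectangles, two cases left untreated in [4].

To include all levels and general means, put
$$\kappa_q=\sup\Big\{\Big|\sum_{j=1}^qc_j\Big|:\ t_j\in T,\ c_j\in\mathbb R,\ \operatorname{Var}\Big(\sum_{j=1}^qc_jX_{t_j}\Big)\le1\Big\}.$$
Thus $\kappa_q<\infty$ says that affine combinations of $q$ values of $X$ have variance bounded away from zero.

**Theorem 2.** *Suppose that $N(\varepsilon)=O(\varepsilon^{-p})$ for some $p$ and that $\kappa_q<\infty$ for every $q$. Then, for any mean that is bounded above, $M$ has a density in the Schwartz class $\mathcal S(\mathbb R)$.*

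No bound on the growth of $\kappa_q$ is needed, and no regularity of the mean.

**Corollary 3.** *The supremum has a Schwartz density in each of the following cases.*

*(a) $T$ is a compact smooth manifold, possibly with boundary, and $X$ has $C^\infty$ paths. For every $r$ and every finite set of distinct points, the partial derivatives of $X$ of orders $0,\dots,r$ at those points, taken in charts, have a nondegenerate joint law.*

*(b) $T\subset\mathbb R^d$ is bounded, and $X$ is the restriction of a stationary field with Hölder continuous covariance. The support of its spectral measure has positive Lebesgue measure.*

The hypotheses in (a) are those of [2, Theorem 3.1].

**Theorem 4.** *Let $0<a<2$ and let $k>2/a$ be an integer. There is a centered Gaussian process with $\log N(\varepsilon)=O(\varepsilon^{-a})$ for which $F$ is not $C^k$ in any neighborhood of $1$.*

Hence $\alpha=0$ is exactly the condition on the entropy exponent that guarantees infinite differentiability. The threshold for $C^k$ lies between $c/(k\log(k+1))$ and $2/k$. We do not close this logarithmic gap.

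**Corollary 5.** *Let $X$ be centered with $\alpha=0$. Suppose that $\mathbb P(M>u)=H(u)+O(e^{-cu^2})$ as $u\to\infty$, where $c>0$ and $H$ has bounded derivatives of all orders on $[1,\infty)$. Then, for every $k\ge1$ and $c'<c$,*
$$F^{(k)}(u)=-H^{(k)}(u)+O(e^{-c'u^2}).$$

For broad classes of smooth unit-variance fields, [12] and [3] establish the hypothesis with $c>1/2$ and with $H$ the expected Euler characteristic of the excursion set. Whenever that approximation holds, it can therefore be differentiated any number of times, with an arbitrarily small loss in the exponent of the error.

**The exceptions are necessary.** Let $\xi,\xi_1,\dots,\xi_4$ be independent standard normal variables. The density of $\max(\xi,2\xi-1)$ jumps at $1$. So centering cannot be dropped from Theorem 1, nor the condition on $\kappa_q$ from Theorem 2.

Next, on the circle, take
$$X_t=\xi_1\cos t+\xi_2\sin t+\xi_3\cos2t+\xi_4\sin2t.$$
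The triple $(X_s,X_t,X_t')$ is nondegenerate for $s\ne t$, as in [2, Theorem 4.2]. Here $F(u)=0$ for $u\le0$. For $u>0$, $F(u)$ is the Gaussian measure of $uB$ for a convex body $B\subset\mathbb R^4$, so $F(u)\sim cu^4$ as $u\downarrow0$. Thus $F$ is not $C^4$ at $0$, and the hypotheses of [2, Theorem 4.2] alone do not give smoothness at every level. Our results do not replace the $C^1$ statement of that theorem in its full generality, or its formula for $F'$.

### Method and notation

We first show that the $\varepsilon$-near-maximizers of a Gaussian family lie, with very high probability, within distance almost $\varepsilon$ of a low-dimensional subspace. Given a slightly noisy copy of the process, a few adaptive linear measurements then determine $M$ to very high precision. Dilating or translating only the measured coordinates dilates or translates $M$, at a small cost in likelihood. This forces rapid decay of its Mellin or Fourier transform.

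The volume argument in Lemma 6 is in the spirit of Nazarov's perimeter bound [10] and of the Wills functional [16]. Ota [11] recently proved a sharp bound of order $\varepsilon$ for the expected squared diameter of the near-maximizer set. We need precision far below this $\sqrt\varepsilon$ scale, and much smaller exceptional probabilities. The use of a random restriction followed by a shallow decision tree is inspired by Håstad's switching lemma [8]. The change of variables is a discrete form of Girsanov's.

We write $P_V$ for orthogonal projection onto $V$, $u_\pm=\max(\pm u,0)$, and $\Delta_hg(u)=g(u+h)-g(u)$.

## 2. Near-maximizers lie close to a small subspace

In Sections 2 and 3, $T$ is finite, $|T|<n$, and $n\ge3$. Fix $m_t\in\mathbb R$ and $a_t\in\mathbb R^D$ with $|a_t|\le1$. Set
$$\ell_t(x)=m_t+\langle a_t,x\rangle,\qquad M(x)=\max_t\ell_t(x),\qquad S_\varepsilon(x)=\{t:\ell_t(x)\ge M(x)-\varepsilon\}.$$
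Let $G$ have the standard Gaussian law $\gamma$ on $\mathbb R^D$, and let $X_t=\ell_t(G)$.

Let $\mathcal V_q$ be the family of linear subspaces spanned by at most $q$ of the $a_t$. Then $|\mathcal V_q|\le n^q$. For nonempty $S\subset T$, define
$$w_q(S)=\min_{V\in\mathcal V_q}\ \max_{t\in S}\operatorname{dist}(a_t,V).$$
This is nondecreasing in $S$ and nonincreasing in $q$, and $w_0\le1$.

**Lemma 6.** *For $q\ge1$ and $\varepsilon,\rho>0$,*
$$\mathbb P\big(w_q(S_\varepsilon(G))>\rho\big)\le n\,(10q\sqrt\varepsilon/\rho)^q .$$

*Proof.* Call a tuple $\tau=(t_0,\dots,t_q)$ *separated* if, for each $j\ge1$, $a_{t_j}$ is at distance more than $\rho$ from the affine hull of $a_{t_0},\dots,a_{t_{j-1}}$. Let $B=\{x:w_q(S_\varepsilon(x))>\rho\}$, which we may assume nonempty. For $x\in B$, greedy selection gives a separated tuple in $S_\varepsilon(x)$.

Put $\beta=1/(2(q+1)\varepsilon)$. For each separated $\tau$, define the smooth convex function
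$$f_\tau=\frac12A_\tau+\frac1{2\beta}\log\Big(\frac1{q+1}\sum_{j=0}^qe^{\beta\ell_{t_j}}\Big),\qquad\text{where } A_\tau=\frac1{q+1}\sum_{j=0}^q\ell_{t_j}.$$
Then $A_\tau\le f_\tau\le(A_\tau+M)/2$, and $\nabla f_\tau$ lies in the convex hull of the $a_t$.

Let $\tau(x)$ be the first separated tuple, in a fixed order, that maximizes $f_\tau(x)$. The vector $\nabla f_{\tau(x)}(x)$ is a subgradient at $x$ of the convex function $\max_\tau f_\tau$. By monotonicity of subgradients, the map
$$\Theta(x)=x+\nabla f_{\tau(x)}(x)$$
is injective.

We bound its Jacobian on $B$. Fix $x\in B$ and let $\tau=\tau(x)$. Some separated tuple lies in $S_\varepsilon(x)$, so $f_\tau(x)\ge M(x)-\varepsilon$, and hence $A_\tau(x)\ge M(x)-2\varepsilon$. Every $\ell_{t_j}(x)$ therefore lies in $[M(x)-1/\beta,M(x)]$. The weights
$$\pi_j=e^{\beta\ell_{t_j}(x)}\Big/\sum_{l=0}^qe^{\beta\ell_{t_l}(x)}$$
are all at least $1/(e(q+1))$, and the largest is at least $1/(q+1)\ge2^{-q}$. So $\pi_0\cdots\pi_q\ge(2e(q+1))^{-q}$.

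We have $\nabla^2f_\tau(x)=\frac\beta2\mathsf A\Sigma\mathsf A^\top$, where $\mathsf A$ has columns $a_{t_j}-a_{t_0}$ and $\Sigma=(\pi_j\mathbf 1_{j=l}-\pi_j\pi_l)_{1\le j,l\le q}$. Here $\det\Sigma=\pi_0\cdots\pi_q$, and separation gives $\det(\mathsf A^\top\mathsf A)\ge\rho^{2q}$. Taking the product of the $q$ nonzero eigenvalues of the Hessian,
$$\det(\mathrm{Id}+\nabla^2f_\tau(x))\ge\Big(\frac{\rho^2}{8e(q+1)^2\varepsilon}\Big)^q\ge\Big(\frac{\rho^2}{100q^2\varepsilon}\Big)^q=:\mathcal D.$$

Let $b(x)=\max_t\langle a_t,x\rangle$. Then $|\Theta(x)|^2/2\le|x|^2/2+b(x)+1/2$. Change variables on each of the finitely many Borel sets $B\cap\{\tau(x)=\tau\}$. Their images are disjoint, so
$$1\ge\gamma(\Theta(B))\ge\mathcal D\,e^{-1/2}\int_Be^{-b}\,d\gamma .$$
Also $\int e^b\,d\gamma\le ne^{1/2}$. By Cauchy–Schwarz, $\gamma(B)^2\le en/\mathcal D\le n^2/\mathcal D$. ∎

Lemma 6 holds for arbitrary means, so it can be applied again after conditioning. This improves the scale $\sqrt\varepsilon$ to almost $\varepsilon$.

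**Proposition 7.** *Let $\nu\ge2$ and $J\ge1$ be integers, and put $q=\nu^J$. For $R>1$ and $\varepsilon>0$,*
$$\mathbb P\Big(w_q(S_\varepsilon(G))>(10qR)^2\varepsilon^{1-2^{-J}}\Big)\le JnR^{1-\nu}.$$

*Proof.* Write $S=S_\varepsilon(G)$. We first show that, for integers $p\ge0$, $l\ge1$ and for $r,\rho>0$,
$$\mathbb P\big(w_p(S)\le r,\ w_{p+l}(S)>\rho\big)\le n^{p+1}(10l\sqrt{\varepsilon r}/\rho)^l.\tag{2}$$

Fix $V\in\mathcal V_p$ such that $T_V=\{t:\operatorname{dist}(a_t,V)\le r\}$ is nonempty. Conditionally on $P_VG$, the variables $\ell_t(G)/r$, $t\in T_V$, are affine functions of the standard Gaussian vector $P_{V^\perp}G$. Their slopes $P_{V^\perp}a_t/r$ have norm at most $1$.

Apply Lemma 6 to this family with parameters $l$, $\varepsilon/r$ and $\rho/r$. If $S\subset T_V$, its set of $\varepsilon/r$-near-maximizers is exactly $S$. Moreover, $V$ and any $l$ of the projected slopes span a member of $\mathcal V_{p+l}$. Therefore
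$$\mathbb P\big(S\subset T_V,\ w_{p+l}(S)>\rho\big)\le n(10l\sqrt{\varepsilon r}/\rho)^l.$$
Summing over $V$ proves (2).

We may assume $nR^{1-\nu}\le1$. Put
$$\Lambda=10qR,\qquad p_j=\nu^j-1,\qquad r_j=(\Lambda^2\varepsilon)^{1-2^{-j}}.$$
Then $w_{p_0}(S)\le1=r_0$ and $r_{j+1}=\Lambda\sqrt{\varepsilon r_j}$. For $j<J$, apply (2) with $l=\nu^j(\nu-1)\le q$:
$$\mathbb P\big(w_{p_j}(S)\le r_j,\ w_{p_{j+1}}(S)>r_{j+1}\big)\le(nR^{1-\nu})^{\nu^j}\le nR^{1-\nu}.$$
Outside these $J$ events, $w_q(S)\le w_{p_J}(S)\le r_J\le\Lambda^2\varepsilon^{1-2^{-J}}$. ∎

## 3. Decay of the Mellin and Fourier transforms

**Proposition 8.** *Fix an integer $K\ge2$, and put $I=12K$ and $J=\lceil\log_2(I+6)\rceil$. There are constants $R_0$ and $C$, depending only on $K$, with the following property. Suppose that*
$$R\ge R_0,\qquad(\log n)^{J+1}\le R^{1/2}.\tag{3}$$
*Set*
$$\lambda=R^{12},\qquad\nu=\Big\lceil\frac{\log n}{\log R}\Big\rceil+2I+1,\qquad q=\nu^J,\qquad Q=Iq.$$

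*(a) If all $m_t=0$, then $\big|\mathbb E\,M(G)_\pm^{1+i\lambda}\big|\le C\lambda^{1-K}$, with the convention $0^{1+i\lambda}=0$.*

*(b) If $\kappa_{Q+1}\le R$, then $\big|\mathbb E\,e^{i\lambda M(G)}\big|\le C\lambda^{1-K}$, for arbitrary $m_t$.*

*Proof.* Constants $C$ depend only on $K$, and $R_0$ is taken large in terms of $K$. Since $\nu\le C\log n$, (3) gives
$$(Q+1)\log(2n)\le R.\tag{4}$$
In particular $q\le Q\le R$. Note also that $R^{-I}=\lambda^{-K}$.

**Step 1: a good event.** Put $\delta=R^{-8}$. Write $G=Y+\delta Z$, where $Y\sim N(0,(1-\delta^2)\mathrm{Id})$ and $Z\sim N(0,\mathrm{Id})$ are independent. Let
$$W=\max_{V\in\mathcal V_{Q+1}}\max(|P_VG|,|P_VZ|).$$
A chi-square variable with $p$ degrees of freedom satisfies $\mathbb Ee^{\chi^2/4}=2^{p/2}$. So by (4),
$$\mathbb Ee^{W^2/4}\le2n^{Q+1}2^{(Q+1)/2}\le e^R.\tag{5}$$
If $V\in\mathcal V_Q$, then $P_{V^\perp}a_t$ lies in $V+\mathbb Ra_t\in\mathcal V_{Q+1}$. Hence
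$$|\langle P_{V^\perp}a_t,G\rangle|,\ |\langle P_{V^\perp}a_t,Z\rangle|\le W\operatorname{dist}(a_t,V).\tag{6}$$

Put $e_j=R^{-7-j}$. Let $\mathcal G$ be the event that
$$W\le R\qquad\text{and}\qquad w_q(S_{6e_j}(G))\le R^{-j-1}\quad\text{for }0\le j<I.$$
For these $j$ we have $7+j\le2^J$, so
$$(10qR)^2(6e_j)^{1-2^{-J}}\le100R^4\cdot6R^{-7-j}\cdot R\le R^{-j-1}.$$
Proposition 7 and (5) now give
$$\mathbb P(\mathcal G^c)\le e^{R-R^2/4}+IJR^{-2I}\le C\lambda^{-2K}.\tag{7}$$

**Step 2: adaptive measurements.** For each nonempty $S\subset T$, fix a subspace $V(S)\in\mathcal V_q$ attaining $w_q(S)$. Given $x,y\in\mathbb R^D$, start from $T_0=T$ and $V_0=\{0\}$. For $0\le j<I$, define
$$
\begin{aligned}
x_j&=y+P_{V_j}(x-y),\\
T_{j+1}&=\{t\in T_j:\ \ell_t(x_j)\ge\max_{t'\in T_j}\ell_{t'}(x_j)-4e_j\},\\
V_{j+1}&=V_j+V(T_{j+1}).
\end{aligned}\tag{8}
$$
Run this procedure with $(x,y)=(G,Y)$, and write $V_*=V_I\in\mathcal V_Q$. Call a vector $(b_t)_{t\in T}$ *admissible* if
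$$|b_t-\ell_t(G)|\le R^{-7}\operatorname{dist}(a_t,V_*)\quad\text{for all }t.$$
We claim that on $\mathcal G$, every admissible vector satisfies
$$\big|\max_tb_t-M(G)\big|\le\lambda^{-K}.\tag{9}$$

We prove by induction on $j\le I$ that:

* $\operatorname{dist}(a_t,V_j)\le R^{-j}$ for all $t\in T_j$;
* $T_j$ contains every maximizing index of every admissible vector.

Both statements are clear for $j=0$. Assume them for some $j<I$. For $t\in T_j$, (6) gives
$$|\ell_t(G)-\ell_t(x_j)|=\delta|\langle P_{V_j^\perp}a_t,Z\rangle|\le e_j.$$
Since $V_j\subset V_*$, an admissible $b$ satisfies $|b_t-\ell_t(x_j)|\le2e_j$ on $T_j$. Its maximizing indices therefore belong to $T_{j+1}$.

The vector $(\ell_t(G))_t$ is itself admissible, so $T_j$ contains an index attaining $M(G)$. It follows that $T_{j+1}\subset S_{6e_j}(G)$. On $\mathcal G$ this gives $w_q(T_{j+1})\le R^{-j-1}$, which completes the induction.

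Both maxima in (9) are thus attained in $T_I$, where the two vectors differ by at most $R^{-7-I}$. This proves (9).

**Step 3: moving the measured coordinates.** For $V\in\mathcal V_Q$, define a one-parameter group of affine maps by
$$U_{V,s}x=x+(e^s-1)P_Vx\quad\text{in case (a)},\qquad U_{V,s}x=x+sh_V\quad\text{in case (b)}.$$

The vector $h_V$ is constructed as follows. Choose at most $Q$ vectors $a_{t_l}$ spanning $V$, and let $t\in T$ be arbitrary. Since $\kappa_{Q+1}\le R$, the Riesz representation theorem gives a vector $h$ with $|h|\le R$ whose inner product with $a_t$ and with each $a_{t_l}$ is $1$. The projection $h_V=P_Vh$ is determined by its inner products with the $a_{t_l}$, so it does not depend on $t$. Since $1-\langle a_t,h_V\rangle=\langle P_{V^\perp}a_t,h\rangle$, we get
$$|h_V|\le R,\qquad|1-\langle a_t,h_V\rangle|\le R\operatorname{dist}(a_t,V)\quad\text{for all }t.\tag{10}$$
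In particular, $h_V$ is the unique vector of $V$ having inner product $1$ with every $a_t\in V$. Hence $P_{V'}h_V=h_{V'}$ whenever $V'\subset V$ are in $\mathcal V_Q$.

In both cases we therefore have
$$P_{V'}U_{V,s}=U_{V',s}P_{V'}\qquad(V'\subset V).\tag{11}$$

Put $G_s=U_{V_*,s}G$. In case (a), let $f(u)=u_\pm^{1+i\lambda}$ and $\zeta=1+i\lambda$. In case (b), let $f(u)=e^{i\lambda u}$ and $\zeta=i\lambda$. In both cases $f$ is $2\lambda$-Lipschitz. For $0\le s\le R^{-10}$, set
$$
\begin{aligned}
\text{(a)}\quad b_t&=e^{-s}\ell_t(G_s)=\ell_t(G)-(1-e^{-s})\langle P_{V_*^\perp}a_t,G\rangle,\\
\text{(b)}\quad b_t&=\ell_t(G_s)-s=\ell_t(G)-s\,(1-\langle a_t,h_{V_*}\rangle).
\end{aligned}
$$
By (6) and (10), $b$ is admissible on $\mathcal G$. Also $f(\max_tb_t)=e^{-\zeta s}f(M(G_s))$.

In case (a), $b_t$ is a convex combination of $\langle a_t,G\rangle$ and $\langle a_t,P_{V_*}G\rangle$, both of which always have modulus at most $W$. In case (b), $|f|=1$. Combining these bounds with (9),
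$$\big|e^{-\zeta s}f(M(G_s))-f(M(G))\big|\le2\lambda^{1-K}+2(1+W)\mathbf 1_{\mathcal G^c}.\tag{12}$$

**Step 4: an exact change of variables.** Fix $y$ and a real $s$. A *history* is a nested sequence $\omega=(T_1\supset\dots\supset T_I)$ of nonempty subsets of $T$. It determines $V_1,\dots,V_I$. Rule (8) has the form
$$T_{j+1}=\Gamma_j(T_1,\dots,T_j;P_{V_j}x).$$
Let $\Omega_\omega$ be the Borel set of those $x$ that produce $\omega$. These finitely many sets partition $\mathbb R^D$.

By (11), a point $x'$ belongs to $U_{V_I,s}\Omega_\omega$ if and only if
$$T_{j+1}=\Gamma_j(T_1,\dots,T_j;U_{V_j,-s}P_{V_j}x')\qquad\text{for }0\le j<I.$$
For each $x'$, this recursion has exactly one solution $\omega$. So the sets $U_{V_I,s}\Omega_\omega$ also partition $\mathbb R^D$.

Given $Y=y$, the density of $G$ is proportional to $\exp(-|x-y|^2/(2\delta^2))$. Change variables on each $\Omega_\omega$ and then integrate over $y$. This gives
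$$\mathbb Ef(M(G))=\mathbb E\big[f(M(G_s))L_s\big],\tag{13}$$
where, for complex $z$,
$$
\begin{aligned}
\text{(a)}\quad L_z&=\exp\Big(z\dim V_*-\frac{e^z-1}{\delta}\langle P_{V_*}G,Z\rangle-\frac{(e^z-1)^2}{2\delta^2}|P_{V_*}G|^2\Big),\\
\text{(b)}\quad L_z&=\exp\Big(-\frac z\delta\langle h_{V_*},Z\rangle-\frac{z^2}{2\delta^2}|h_{V_*}|^2\Big).
\end{aligned}
$$

For $|z|\le R^{-10}$, the exponent has modulus at most $R^{-9}+4R^{-2}W^2$ in case (a), and at most $W/R+R^{-2}$ in case (b). Both are at most $1+W^2/R$. By (5) and Jensen's inequality, $\mathbb Ee^{4W^2/R}\le e^{16}$. Since $1+W\le2Re^{W^2/R}$, the variable $L^*=\sup_{|z|\le R^{-10}}|L_z|$ satisfies
$$\|(1+W)L^*\|_2\le CR.\tag{14}$$
The same change of variables, applied to a constant function, shows that $\mathbb EL_s=1$.

**Step 5: conclusion.** Put
$$\phi=\mathbb Ef(M(G)),\qquad g(z)=\mathbb E[f(M(G))L_z].$$
By (14), $g$ is holomorphic and bounded by $CR$ on the disc $|z|<R^{-10}$. By (12), (13), Cauchy–Schwarz, (14) and (7),
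$$|e^{-\zeta s}\phi-g(s)|\le2\lambda^{1-K}+CR\lambda^{-K}\le C\lambda^{1-K}\qquad(0\le s<R^{-10}).$$

Take the $I$-th finite difference at $0$ with step $\eta=\pi/\lambda=\pi R^{-12}$. Since $I\eta\le R^{-10}/2$, Cauchy's estimates give
$$|\Delta_\eta^Ig(0)|\le\eta^I\sup_{[0,I\eta]}|g^{(I)}|\le CR^{1-2I}\le C\lambda^{1-K}.$$
Therefore $|e^{-\zeta\eta}-1|^I|\phi|\le C\lambda^{1-K}$. The number $e^{-\zeta\eta}$ is real and negative, so $|e^{-\zeta\eta}-1|\ge1$. ∎

## 4. Proofs of the smoothness results

We use two standard facts about a separable centered Gaussian process $\xi$; see [14, Corollary 2.2.8 and Appendix A.2]. The first is Dudley's inequality
$$\mathbb E\sup_{d_\xi(s,t)\le\varepsilon}|\xi_s-\xi_t|\le C\int_0^\varepsilon\sqrt{\log(1+N(r))}\,dr.$$
The second is that, if $\xi$ is almost surely bounded, then $\mathbb P(\sup|\xi|>u)\le Ce^{-cu^2}$ for some $c>0$ and all $u\ge0$.

**Discretization.** Let $\xi=X-\mathbb EX$, and assume $\log N(\varepsilon)=O(\varepsilon^{-a})$ for some $a<1$. Then $\xi$ is almost surely bounded. After scaling, all variances are at most $1$.

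Partition $T$ into at most $N(\varepsilon)$ nonempty cells $C_j$, each within distance $\varepsilon$ of a point $t_j$. Put
$$M_\varepsilon=\max_j\Big(\sup_{t\in C_j}\mathbb EX_t+\xi_{t_j}\Big).$$
This is a maximum of the kind treated in Section 3, with $n=N(\varepsilon)+2$. Dudley's inequality gives $\mathbb E|M-M_\varepsilon|\le C\varepsilon^{1/2}$.

Take $\varepsilon=\lambda^{-2K}$ and $R=\lambda^{1/12}$. The test functions $f$ in Proposition 8 are $2\lambda$-Lipschitz, so
$$|\mathbb Ef(M)-\mathbb Ef(M_\varepsilon)|\le C\lambda^{1-K}.\tag{15}$$
Also $\log n\le C\lambda^{2Ka}$. Hence (3) holds for all large $\lambda$, provided that
$$a<\frac1{48K(J+1)}.\tag{16}$$

**Proof of Theorem 1.** Take $K=k+2$. Then $J+1\le\log_2(48k+120)$, so by (1) we can choose $a>\alpha$ satisfying (16). Proposition 8(a), (15) and complex conjugation give
$$\mathbb E\,M_+^{1+i\lambda}=O(|\lambda|^{-k-1})\qquad(|\lambda|\to\infty).$$
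The left side is the Fourier transform of the finite measure
$$\mu(A)=\mathbb E\big[M\,\mathbf 1\{M>0,\ \log M\in A\}\big].$$
By Fourier inversion, $\mu$ has a density $g\in C^{k-1}(\mathbb R)$ whose derivatives of orders $0,\dots,k-1$ are bounded. On $(0,\infty)$, the law of $M$ therefore has density $u^{-2}g(\log u)$. This proves the assertions for $u>0$. The same argument with $M_-$ treats $u<0$. ∎

**Proof of Corollary 5.** Let $g$ have bounded derivatives of all orders on $[1,\infty)$, and suppose $g(u)=O(e^{-cu^2})$. For $r>k$, Taylor's formula and the equivalence of norms on polynomials of degree less than $r$ give
$$|g^{(k)}(u)|\le C_r\Big(h^{-k}\sup_{[u,u+h]}|g|+h^{r-k}\|g^{(r)}\|_\infty\Big).$$
Choose $h=e^{-cu^2/r}$ with $r$ large. We obtain
$$g^{(k)}(u)=O(e^{-c'u^2})\quad\text{for every }c'<c.\tag{17}$$
By Theorem 1, this applies to $g=1-F-H$. ∎

**Proof of Theorem 2.** Fix $K$. In the discretization we now have $n\le C\lambda^{2Kp}$. So $\log n/\log R$, and hence $Q$, stays bounded as $\lambda\to\infty$. Consequently both (3) and $\kappa_{Q+1}\le R$ hold for large $\lambda$.

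Proposition 8(b) and (15) give $\mathbb Ee^{i\lambda M}=O(|\lambda|^{1-K})$. Since $K$ is arbitrary, $F$ is smooth on $\mathbb R$ and all its derivatives are bounded. Both $1-F(u)$ and $F(-u)$ are $O(e^{-cu^2})$ as $u\to\infty$. By (17), $F'\in\mathcal S(\mathbb R)$. ∎

**Proof of Corollary 3.** In both cases the mean is bounded and the covering numbers are polynomial. It remains to prove that $\kappa_q<\infty$. We handle colliding points by polynomial interpolation, a device used for moments of critical point counts in [7].

(a) Suppose $\kappa_q=\infty$. Then there are points $t_j^{(n)}$ and coefficients $c_j^{(n)}$, $1\le j\le q$, with
$$\sum_jc_j^{(n)}=1,\qquad\operatorname{Var}\Big(\sum_jc_j^{(n)}X_{t_j^{(n)}}\Big)\to0.\tag{18}$$
Pass to a subsequence along which each $t_j^{(n)}$ converges. Let $z_1,\dots,z_p$ be the distinct limits, and let $q_l$ be the number of points converging to $z_l$. Around each $z_l$, take a chart whose image is a product of $d$ intervals, where $d=\dim T$.

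In each coordinate, list the $q_l$ coordinates of the points of that cluster, allowing repetitions. For $\beta\in\{0,\dots,q_l-1\}^d$, let $D^{(n)}_{l,\beta}$ be the tensor product of the divided differences on the first $\beta_1+1,\dots,\beta_d+1$ entries of these lists. Newton's interpolation formula, applied in each variable, gives numbers $b^{(n)}_{l,\beta}$ such that
$$\sum_jc_j^{(n)}g(t_j^{(n)})=\sum_{l,\beta}b^{(n)}_{l,\beta}D^{(n)}_{l,\beta}g\quad\text{for every smooth }g.$$
Taking $g=1$ gives $\sum_lb^{(n)}_{l,0}=1$. Hence $|b^{(n)}|^2\ge1/p$.

By the Hermite–Genocchi formula, which writes divided differences as integrals of derivatives over simplices,
$$D^{(n)}_{l,\beta}X\to\partial^\beta X(z_l)/\beta!\quad\text{almost surely}.$$
These vectors are Gaussian, so their covariance matrices converge. The limit is positive definite by hypothesis. The variance in (18) is therefore bounded below for large $n$, a contradiction.

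(b) Let $\mu$ be the spectral measure. Replacing it by $e^{-|\theta|^2}\mu(d\theta)$ can only decrease the variances of linear combinations, so it suffices to bound $\kappa_q$ for the new field. This field has $C^\infty$ paths.

Suppose a linear combination of its derivatives at distinct points $z_l$ has zero variance. Then the corresponding exponential polynomial $\sum_lP_l(i\theta)e^{i\langle z_l,\theta\rangle}$ vanishes on the support of $\mu$. It is real analytic and the support has positive Lebesgue measure, so it vanishes identically. Hence every $P_l$ is zero. The argument of (a) now applies on a closed ball containing $T$. ∎

## 5. Sharpness: proof of Theorem 4

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

**One block.** For $\sigma>0$ and an integer $n\ge2$, put
$$h=n^{-1/2},\qquad r=n^{-1/a},\qquad\eta=r/h.$$
Since $a<2$, we have $\eta<1$, and $\eta\to0$ as $n\to\infty$. Let $\xi\in\mathbb R$ and $G\in\mathbb R^n$ be independent and standard Gaussian. The block consists of the centered variables
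$$\sigma\xi\qquad\text{and}\qquad(1-\eta)\sigma\xi+r\langle\theta,G\rangle,\quad\theta\in S^{n-1}.$$
Its supremum has distribution function
$$F_{\sigma,n}(u)=\mathbb E\,\Phi\Big(\frac1\sigma\Big[u-\frac\eta{1-\eta}(h|G|-u)_+\Big]\Big).$$
This function is positive. By Theorem 1 it is smooth on $(0,\infty)$.

The variables $|G|-\sqrt n$ are bounded in $L^2$ and converge in law to $\chi\sim N(0,1/2)$. Fix $\sigma$ and $v$, and put $u=1+vh$. Then $h|G|-u=h(|G|-\sqrt n-v)$. The mean value theorem and uniform integrability give, as $n\to\infty$,
$$\frac{\Phi(u/\sigma)-F_{\sigma,n}(u)}r\longrightarrow\frac{\varphi(1/\sigma)}\sigma\,\psi(v),\qquad\psi(v)=\mathbb E(\chi-v)_+.\tag{19}$$

The function $\psi$ is positive and tends to $0$ at $+\infty$, so it does not agree with a polynomial on the nonnegative integers. Fix an integer $v_0\ge0$ with $\Delta_1^k\psi(v_0)\ne0$.

Let $P$ be smooth near $1$, with $P(1)>0$. Near $1$, the $k$-th difference with step $h$ of $P(u)\Phi(u/\sigma)$ is $O(h^k)$. So by (19), for some $c>0$ and all large $n$,
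$$h^{-k}\big|\Delta_h^k(PF_{\sigma,n})(1+v_0h)\big|\ge c\,n^{k/2-1/a}-C\longrightarrow\infty.\tag{20}$$
We also have $F_{\sigma,n}(1/2)\to\Phi(1/(2\sigma))$.

**The process.** Choose blocks inductively, and write $F_j=F_{\sigma_j,n_j}$ and $h_0=1$. Take first $\sigma_j$ small and then $n_j$ large, so that $h_j\le h_{j-1}/2$ and
$$\sigma_j+r_j\le2^{-j},\qquad1-F_j(1/2)\le2^{-j}h_{j-1}^k,$$
$$\big|\Delta_{h_j}^k(F_1\cdots F_j)(1+v_0h_j)\big|\ge jh_j^k.$$
The last condition can be met by (20) with $P=F_1\cdots F_{j-1}$.

Let $X$ be the union of these blocks, taken independent. Then $F=\prod_jF_j$. On $[1/2,\infty)$,
$$|F-F_1\cdots F_j|\le\sum_{l>j}(1-F_l(1/2))\le h_j^k.$$
Therefore
$$|\Delta^k_{h_j}F(1+v_0h_j)|\ge(j-2^k)h_j^k\quad\text{for all }j.$$
This is impossible if $F$ is $C^k$ in a neighborhood of $1$.

**The entropy.** Let $0<\varepsilon<1/2$. All blocks with $2^{1-j}\le\varepsilon$ lie in a single $\varepsilon$-ball, and $O(\log(1/\varepsilon))$ blocks remain. Each consists of one point and a sphere of radius $r_j$ in dimension $n_j$.

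One ball covers that sphere if $\varepsilon\ge2r_j$. Otherwise, the logarithm of its covering number is at most
$$n_j\log(1+2r_j/\varepsilon)\le C_an_j(r_j/\varepsilon)^a=C_a\varepsilon^{-a}.$$
Adding the covering numbers of the blocks gives $\log N(\varepsilon)=O(\varepsilon^{-a})$. ∎
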